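\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On complemented copies of $\ell_r$ in $L_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Kwapie\'n, Pisier and Mendoza, $L_2(X)$ contains $c_0$, $\ell_1$, or a complemented $\ell_1$ only if $X$ does. We show that there is no such theorem for any $\ell_r$ with $1<r<\infty$. For each $1\le q<\infty$ we construct an $\ell_q$-saturated space $X$ with an unconditional basis, superreflexive if $q>1$, such that $L_p(X)$ contains a complemented copy of $\ell_r$ for all $1\le p<\infty$. There is also a hereditarily indecomposable example. In contrast, the finite-dimensional statement is true: $L_p(X)$ contains uniformly complemented $\ell_r^n$'s if and only if $L_p$ or $X$ does. This characterizes the spaces $X$ for which $L_\infty(X)$ contains a complemented copy of $\ell_r$.
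\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $X$ be a real Banach space and let $L_p(X)$, $1\le p\le\infty$, be the Lebesgue--Bochner space over $[0,1]$. A sequence $\{f_n\}$ in $L_p(X)$ gives a sequence $\{f_n(\w)\}$ in $X$ for each $\w$. A hypothesis on $\{f_n\}$ usually controls $\{f_n(\w)\}$ for only one functional, or one choice of coefficients, at a time, and the exceptional set depends on that choice. One would like a single $\w$ to serve for all choices.

Dilworth and Girardi \cite{DG} studied this problem for convergence. Suppose that $\{f_n\}$ is uniformly bounded and that $x^*f_n\to0$ a.e.\ for each $x^*\in X^*$. Building on \cite{DJ} and \cite{E}, they showed that the null set can always be made independent of $x^*$, with or without passing to a subsequence, exactly when $X^*$ has the Radon--Nikod\'ym property. They also showed that upper and lower $\ell_q$-estimates in $X$ govern the a.e.\ behavior of $L_p(X)$-bounded sequences. Here we take up the same problem for the $\ell_r$-estimates themselves.

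At the two ends of the scale the answer is positive, and it gives some of the main structure theorems for spaces of vector-valued functions.
\begin{itemize}
\item[-] For $1\le p<\infty$, $L_p(X)$ contains $c_0$ only if $X$ does (Kwapie\'n \cite{Kw}).
\item[-] For $1<p<\infty$, $L_p(X)$ contains $\ell_1$ only if $X$ does (Pisier \cite{P}; see also Bourgain \cite{B}).
\item[-] For $1<p<\infty$, $L_p(X)$ contains a complemented $\ell_1$ only if $X$ does (Mendoza \cite{Me}). The same holds for $C(K,X)$ (Saab and Saab \cite{SS}).
\item[-] $L_\infty(X)$ contains a complemented $\ell_1$ if and only if $X$ contains uniformly complemented $\ell_1^n$'s (D\'\i az and Kalton; see \cite{CM}).
\end{itemize}
The monograph \cite{CM} is devoted to results of this kind.

For $1<r<\infty$, new copies of $\ell_r$ can arise from heavy tails. If $p<r<q$, then $L_p(\ell_q)$ contains $\ell_r$ (see \cite{R}). Such a copy is spanned by independent random multiples of the unit vectors, much as in \cite[Theorem~4.6]{DG}. These copies are not complemented when $r\neq2$, and so the natural question is the following.
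\begin{itemize}
\item[$(*)$] If $L_p(X)$ contains a complemented copy of $\ell_r$ and $L_p$ does not, must $X$ contain one?
\end{itemize}
We know of no earlier answer for $p<\infty$. Our first theorem shows that $X$ need not contain $\ell_r$ at all, and that heavy tails play no part in this.

\begin{theorem}\label{A}
Let $1<r<\infty$ and $1\le q<\infty$. There is a Banach space $X$ with a $1$-unconditional basis, superreflexive if $q>1$, such that:
\begin{enumerate}
\item every subspace of $X$ contains a copy of $\ell_q$;
\item there is a uniformly bounded sequence $\{f_n\}$ of $X$-valued simple functions which, for every $1\le p<\infty$, is equivalent in $L_p(X)$ to the unit vector basis of $\ell_r$ and spans a complemented subspace.
\end{enumerate}
\end{theorem}

For instance, $L_2(X)$ may contain a complemented $\ell_r$, $r\neq2$, although $X$ is hereditarily Hilbertian. Likewise $L_1(X)$ may contain a complemented $\ell_2$ although $X$ has no reflexive subspace. We also obtain a hereditarily indecomposable example and an example for $C([0,1],X)$.

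Our second theorem shows that the phenomenon is purely infinite-dimensional. A space $Y$ \emph{contains uniformly complemented $\ell_r^n$'s} if there are operators $A_n\colon\ell_r^n\to Y$ and $B_n\colon Y\to\ell_r^n$ with $B_nA_n=I$ and $\sup_n\|A_n\|\|B_n\|<\infty$.

\begin{theorem}\label{B}
Let $1\le p\le\infty$, $1<r<\infty$ and $X\neq\{0\}$. Then $L_p(X)$ contains uniformly complemented $\ell_r^n$'s if and only if $L_p$ or $X$ does.
\end{theorem}

\begin{corollary}\label{C}
For $1<r<\infty$ the following are equivalent:
\begin{enumerate}
\item $L_\infty(X)$ contains a complemented copy of $\ell_r$;
\item $\ell_\infty(X)$ contains a complemented copy of $\ell_r$;
\item $X$ contains uniformly complemented $\ell_r^n$'s.
\end{enumerate}
\end{corollary}

The property of $\ell_r$ that we exploit, and that $c_0$ and $\ell_1$ lack, is distortability. In Section~2 we deduce from the theorem of Odell and Schlumprecht \cite{OS} that $\ell_r$ carries a random seminorm which is small on average at each fixed vector, but which is always large somewhere in every subspace. In Section~3 we place such seminorms along the branches of a tree and prove Theorem~\ref{A}. Trees were used to separate $X$ from $L_p(X)$ by Talagrand \cite{T1}, among others. The last step of our construction follows \cite{DFJP} and the theory of thin sets in \cite{N} and \cite{AF}. Theorem~\ref{B} is proved in Section~4, and Corollary~\ref{C} in Section~5.

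By a \emph{subspace} we mean a closed infinite-dimensional subspace. The conjugate exponent of $r$ is $r'$, the norm of $\ell_r$ is $\|\cdot\|_r$, and $B_X$ is the unit ball of $X$. Moduli, powers and products of sequences are taken coordinatewise. A seminorm $\nu$ is a \emph{lattice} seminorm if $|a|\le|b|$ implies $\nu(a)\le\nu(b)$. For other terminology see \cite{LiT} and \cite{LeT}.

\section{AVERAGING THE DISTORTION OF $\ell_r$}

We use the solution of the distortion problem in the following form, which is established in \cite[Section~3]{OS}.

\begin{theorem}[Odell--Schlumprecht]\label{OS}
For each $\e>0$ there are subsets $C_1,C_2,\dots$ of the unit sphere of $\ell_2$ with the following properties. Each $C_j$ is at distance zero from the unit sphere of every subspace of $\ell_2$. Moreover, $\ip{|u|}{|v|}\le\e$ whenever $u\in C_j$, $v\in C_l$ and $j\neq l$.
\end{theorem}

\begin{proposition}\label{semi}
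Let $1<r<\infty$ and $0<\delta<1$. There are $L\ge2$ and lattice seminorms $\nu_1,\dots,\nu_L\le\|\cdot\|_r$ on $\ell_r$ such that:
\begin{enumerate}
\item[(i)] for each $j$, the linear span of any block sequence in $\ell_r$ contains a vector $a$ with $\|a\|_r=1$ and $\nu_j(a)\ge1/2$;
\item[(ii)] $\frac1L\sum_{j=1}^L\nu_j(a)\le\delta\|a\|_r$ for all $a\in\ell_r$;
\item[(iii)] $\nu_j(e_n)\le\delta$ for all $j$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $L$ with $L^{-1/r}\le\delta/2$, and then $\e>0$ with $(L\e)^{1/r'}\le\delta/2$. Let $C_j$ be given by Theorem~\ref{OS}, and put $\eta=\frac12\delta^{r'/2}$. Define
\[
\Lambda_j=\{u^2: u\in C_j,\ \|u\|_\infty\le2\eta\},\qquad
\nu_j(a)=\sup_{\lambda\in\Lambda_j}\ip{|a|}{\lambda^{1/r'}}.
\]
The proof of (i) will show that $\Lambda_j\neq\emptyset$. H\"older's inequality gives $\nu_j\le\|\cdot\|_r$, and (iii) holds since $(2\eta)^{2/r'}=\delta$.

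To prove (i), let $\{y_k\}$ be a normalized block sequence. Then $z_k=|y_k|^{r/2}$ defines a normalized block sequence in $\ell_2$. After replacing the $y_k$ by normalized sums of many consecutive terms, we may assume that $\|z_k\|_\infty\le\eta$. Choose a finite sum $z=\sum c_kz_k$ with $\|z\|_2=1$, and $u\in C_j$, such that $\|z-u\|_2\le\eta$. Then $u^2\in\Lambda_j$ and $\|z^2-u^2\|_1\le2\eta$. The vector $a=\sum|c_k|^{2/r}y_k$ satisfies $|a|^r=z^2$. Hence $\|a\|_r=1$ and
\[
\nu_j(a)\ge\sum_n(z_n^2)^{1/r}(u_n^2)^{1/r'}\ge\sum_n\min(z_n^2,u_n^2)\ge1-\eta\ge\tfrac12 .
\]

To prove (ii), take any $\lambda^j\in\Lambda_j$ for $j\le L$, and put $b^j=(\lambda^j)^{1/r'}$. Partition $\mathbb N$ into sets $D_1,\dots,D_L$ so that $\lambda^l$ is the largest of $\lambda^1,\dots,\lambda^L$ on $D_l$. Then
\[
\sum_{n\notin D_j}\lambda^j_n\le\sum_{l\neq j}\sum_n(\lambda^j_n\lambda^l_n)^{1/2}\le L\e .
\]
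The vectors $b^j1_{D_j}$ are disjointly supported, and so
\[
\Bigl\|\frac1L\sum_jb^j\Bigr\|_{r'}\le L^{-1/r}+(L\e)^{1/r'}\le\delta .
\]
Pair this vector with $|a|$ and take the supremum over $\lambda^1,\dots,\lambda^L$.
\end{proof}

\section{THE COUNTEREXAMPLES}

\subsection*{[3.i] Norms on a tree}
Fix $1<r<\infty$. For $i\ge1$ let $\delta_i=2^{-i^2}$, and let $\nu_{i,1},\dots,\nu_{i,L_i}$ be given by Proposition~\ref{semi} with $\delta=\delta_i$. Let
\[
\Delta=\prod_{i\ge1}\{1,\dots,L_i\},
\]
and let $\mu$ be the product of the uniform probabilities. Then $\Delta$ is a Cantor set and $(\Delta,\mu)$ is isomorphic to the Lebesgue measure space. In this section we work over $(\Delta,\mu)$.

Write $\w|n=(\w_1,\dots,\w_n)$ and let $T=\{\w|n:\w\in\Delta,\ n\ge1\}$. The nodes of length $n$ form the $n$-th \emph{level} of $T$, which is finite. Let $Z=\ell_r(T)$, with unit vectors $e_t$. For $x\colon T\to\mathbb R$, a scalar sequence $a$, and $\w\in\Delta$, put
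\[
x^\w=\bigl(x(\w|n)\bigr)_{n\ge1},\qquad a\otimes\w=\sum_na_ne_{\w|n}.
\]
For $x\in Z$ define
\begin{align*}
\rho_i(x)&=\sup_{\w\in\Delta}\nu_{i,\w_i}\bigl(x^\w1_{[i,\infty)}\bigr),\\
\tau_i(x)&=\sup\bigl\{\ip{|x|}{y}: y\ge0,\ \|y\|_{r'}\le1,\ \|y^\w\|_{r'}\le\delta_i\text{ for all }\w\in\Delta\bigr\},
\end{align*}
and $M_i=\max(\rho_i,\tau_i)$. Each $M_i$ is a lattice norm on $Z$ with $M_i\le\|\cdot\|_r$. The next two lemmas say that $M_i$ is small on a random branch but is not small on any subspace.

\begin{lemma}\label{branch}
For $a\in\ell_r$ and $\w\in\Delta$,
\[
M_i(a\otimes\w)\le\max\bigl(\nu_{i,\w_i}(a),\ \delta_i\|a\|_r\bigr).
\]
\end{lemma}

\begin{proof}
Since $\ip{|a\otimes\w|}{y}=\ip{|a|}{y^\w}$, we have $\tau_i(a\otimes\w)\le\delta_i\|a\|_r$. Now let $\sigma\in\Delta$. If $\sigma|i\neq\w|i$, then $(a\otimes\w)^\sigma$ vanishes on $[i,\infty)$. Otherwise $\sigma_i=\w_i$ and $|(a\otimes\w)^\sigma|\le|a|$. Thus $\rho_i(a\otimes\w)\le\nu_{i,\w_i}(a)$.
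\end{proof}

\begin{lemma}\label{block}
Let $\{y_k\}$ be a normalized sequence in $Z$ supported on successive finite sets of levels. There is $0<\theta\le1$ such that, for all $i$ and $k_0$, the linear span of $\{y_k\}_{k\ge k_0}$ contains a vector $y$ with $\|y\|_r=1$ and $M_i(y)\ge\theta$.
\end{lemma}

\begin{proof}
Suppose first that there are $\w\in\Delta$ and $\theta>0$ such that $\|y_k^\w\|_r\ge2\theta$ for infinitely many $k$. Keep only those $k$ that also satisfy $k\ge\max(i,k_0)$. The corresponding $y_k^\w$ form a block sequence in $\ell_r$ supported on $[i,\infty)$. By Proposition~\ref{semi}(i), some combination $y=\sum c_ky_k$ has $\|y^\w\|_r=1$ and $\nu_{i,\w_i}(y^\w)\ge1/2$. Since $1=\|y^\w\|_r\ge2\theta\|y\|_r$, we get $\rho_i(y)\ge\theta\|y\|_r$. Now normalize $y$.

If there are no such $\w$ and $\theta$, the continuous functions $\varphi_k(\w)=\|y_k^\w\|_r^r$ tend to zero pointwise. They are bounded by $1$, and so they are weakly null in $C(\Delta)$. By Mazur's theorem there is a finite convex combination with $\sum_{k\ge k_0}c_k\varphi_k\le\delta_i^{r'}$ on $\Delta$. Put $y=\sum c_k^{1/r}y_k$ and $z=|y|^{r-1}$. Then $\|y\|_r=\|z\|_{r'}=1$, and
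\[
\|z^\w\|_{r'}^{r'}=\sum_kc_k\varphi_k(\w)\le\delta_i^{r'}\qquad(\w\in\Delta).
\]
Hence $\tau_i(y)\ge\ip{|y|}{z}=1$, and we may take $\theta=1$.
\end{proof}

To obtain a superreflexive space we interpolate between $M_i$ and $\|\cdot\|_r$. (Distorted norms on Hilbert space are treated similarly in \cite{CKKM}.) Let $K_i$ be the positive part of the dual unit ball of $(Z,M_i)$. It is a convex subset of the unit ball of $\ell_{r'}(T)$, and $M_i(x)=\sup_{y\in K_i}\ip{|x|}{y}$. Put $s=2r/(r+1)$, so that $1<s<r$, and define
\[
N_i(x)=\sup_{y\in K_i}\bigl\|\,|x|\,y^{1/2}\bigr\|_s .
\]

\begin{lemma}\label{interp}
The lattice norm $N_i$ is $s$-convex and $2r$-concave with constants one, and
\[
M_i(x)\le N_i(x)\le M_i(x)^{1/2}\|x\|_r^{1/2}\le\|x\|_r .
\]
\end{lemma}

\begin{proof}
We have $\frac1s+\frac1{2r'}=1$ and $\frac1s=\frac12+\frac1{2r}$. For $y\in K_i$, two applications of H\"older's inequality give
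\[
\ip{|x|}{y}\le\bigl\||x|y^{1/2}\bigr\|_s\le\ip{|x|}{y}^{1/2}\|x\|_r^{1/2}.
\]
This proves the displayed inequalities. A supremum of weighted $\ell_s$-norms is $s$-convex.

Let $x=(\sum_k|x_k|^{2r})^{1/(2r)}$, and let $y=\sum_kc_ky_k$ be a convex combination of elements of $K_i$. By H\"older's inequality, $\sum_k|x_k|^s(c_ky_k)^{s/2}\le x^sy^{s/2}$ pointwise. Summing over $T$ and taking suprema gives $\sum_kc_k^{s/2}N_i(x_k)^s\le N_i(x)^s$. With $c_k$ proportional to $N_i(x_k)^{2r}$, this becomes $\sum_kN_i(x_k)^{2r}\le N_i(x)^{2r}$.
\end{proof}

\subsection*{[3.ii] The space $X$}
Fix $1\le q<\infty$, and for $x\in Z$ put
\[
\|x\|=\Bigl(\|x\|_r^q+\sum_{i\ge1}\bigl(2^iN_i(x)\bigr)^q\Bigr)^{1/q}.
\]
Proposition~\ref{semi}(iii) and Lemmas~\ref{branch} and~\ref{interp} give $N_i(e_t)\le\delta_i^{1/2}$. Hence
\begin{equation}\label{unit}
\sup_{t\in T}\|e_t\|\le1+\sum_i2^i\delta_i^{1/2}<\infty .
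\end{equation}
Let $X$ be the closed span of $\{e_t\}$ in the Banach lattice $\{x\in Z:\|x\|<\infty\}$. Then $\{e_t\}$ is a $1$-unconditional basis of $X$. Let $J\colon X\to Z$ be the inclusion.

An operator $S\colon X\to Z$ is \emph{thin} \cite{N,AF} if for each subspace $Y$ of $Z$ there is $\e>0$ such that $B_Y\not\subset\lambda S(B_X)+\e B_Z$ for all $\lambda>0$. A thin operator is clearly strictly singular.

\begin{proposition}\label{thin}
The operator $J$ is thin.
\end{proposition}

\begin{proof}
Let $Y$ be a subspace of $Z$. Since the levels are finite, there are $\{y_k\}$ as in Lemma~\ref{block} and $y_k'\in Y$ with $\sum_k\|y_k-y_k'\|_r<\infty$. Take $\theta$ from that lemma, and choose $k_0$ with $\sum_{k\ge k_0}\|y_k-y_k'\|_r\le\theta/4$.

Given $i$, let $y=\sum_{k\ge k_0}c_ky_k$ be the vector provided by the lemma, and let $y'=\sum c_ky_k'$. Then $\|y-y'\|_r\le\theta/4$, so $y'/2\in B_Y$ and $M_i(y'/2)\ge3\theta/8$. On the other hand, $M_i\le\lambda2^{-i}+\theta/4$ on the set $\lambda B_X+\frac\theta4B_Z$. Letting $i\to\infty$, we see that this set does not contain $B_Y$.
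\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{interp}, $X$ is $\min(s,q)$-convex and $\max(2r,q)$-concave with constants one. If $q>1$, it is therefore superreflexive \cite[Vol.~II, Theorem~1.f.1]{LiT}.

To prove (1), let $Y$ be a subspace of $X$. As $J$ is strictly singular, there are $x_k\in Y$ with $\|x_k\|=1$ and $\|x_k\|_r\to0$. The map $x\mapsto(x,x,\dots)$ embeds $X$ isometrically in the $\ell_q$-sum of $Z$ and the spaces $(Z,2^iN_i)$. Since $N_i\le\|\cdot\|_r$, each coordinate of the image of $x_k$ tends to zero. By a gliding hump argument, a subsequence of $\{x_k\}$ is equivalent to the unit vector basis of $\ell_q$.

To prove (2), put
\[
f_n(\w)=e_{\w|n}.
\]
These simple functions are uniformly bounded by \eqref{unit}. Let $a$ be finitely supported with $\|a\|_r=1$, and let $h_i(\w)=M_i(a\otimes\w)$. Then $0\le h_i\le1$. By Lemma~\ref{branch} and Proposition~\ref{semi}(ii), $\int h_i\,d\mu\le2\delta_i$. Hence, for $1\le p<\infty$,
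\[
\int N_i(a\otimes\w)^p\,d\mu\le\int h_i^{p/2}\,d\mu\le\int h_i^{1/2}\,d\mu\le(2\delta_i)^{1/2}.
\]
Since $\sum a_nf_n(\w)=a\otimes\w$, it follows that
\begin{equation}\label{upper}
\Bigl\|\sum_na_nf_n\Bigr\|_{L_p(X)}\le1+\sum_i2^i(2\delta_i)^{1/(2p)}<\infty .
\end{equation}
Thus $Ae_n=f_n$ defines a bounded operator $A\colon\ell_r\to L_p(X)$. Define
\begin{equation}\label{proj}
B\colon L_p(Z)\to\ell_r,\qquad BF=\int F(\w)^\w\,d\mu(\w).
\end{equation}
Then $\|B\|\le1$ and $Bf_n=e_n$. So the composition $\ell_r\to L_p(X)\to L_p(Z)\to\ell_r$ is the identity. Therefore $A$ is an isomorphism onto a complemented subspace.
\end{proof}

\begin{remark}
Suppose that $q\neq r$. For each $a\in\ell_r$ the series $\sum a_nf_n(\w)$ converges in $X$ for almost every $\w$, by \eqref{upper} and unconditionality. Yet there is no $\w$ at which it converges for all $a\in\ell_r$, since $\{f_n(\w)\}$ would then span a copy of $\ell_r$. The same is true of every subsequence, even one chosen after $\w$. For $q>1$ this happens in a superreflexive space, where scalar a.e.\ and weak a.e.\ convergence of uniformly bounded sequences coincide \cite[Theorem~3.2]{DG}.
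\end{remark}

\subsection*{[3.iii] Two further examples}

\begin{corollary}
For each $1<r<\infty$ there is a hereditarily indecomposable space $H$ such that $L_p(H)$ contains a complemented copy of $\ell_r$ for all $1\le p<\infty$.
\end{corollary}

\begin{proof}
Argyros and Felouzis \cite{AF} proved that every thin operator factors through a hereditarily indecomposable space. Let $J$ factor through such a space $H$. Then the identity of $\ell_r$ factors as
\[
\ell_r\to L_p(X)\to L_p(H)\to L_p(Z)\to\ell_r,
\]
where the first map is $A$ and the last is given by \eqref{proj}.
\end{proof}

\begin{corollary}
For each $1<r<\infty$ there is a superreflexive space $Y$ with an unconditional basis such that $C([0,1],Y)$ contains a complemented copy of $\ell_r$, while $\ell_r$ is not isomorphic to a quotient of $Y$.
\end{corollary}

\begin{proof}
Construct $X$ with $r'$ in place of $r$ and with $q>1$, $q\neq r'$. Let $Y=X^*$. Since $Y^*=X$ does not contain $\ell_{r'}$, no quotient of $Y$ is isomorphic to $\ell_r$.

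For $b\in\ell_r$, the map $\w\mapsto b\otimes\w$ is continuous from $\Delta$ to $\ell_r(T)=Z^*$. Composing it with $J^*$ gives a bounded operator from $\ell_r$ to $C(\Delta,Y)$. By \eqref{upper} with $p=1$, the map
\[
G\mapsto\Bigl(\int\ip{G(\w)}{f_n(\w)}\,d\mu\Bigr)_{n\ge1}
\]
is bounded from $C(\Delta,Y)$ to $\ell_r$, and it is a left inverse of that operator. Finally, $C(\Delta,Y)$ is isomorphic to $C([0,1],Y)$ by Milutin's theorem.
\end{proof}

\section{UNIFORMLY COMPLEMENTED $\ell_r^n$'S}

In this section we prove Theorem~\ref{B}. One direction is clear, since $X$ and $L_p$ are complemented in $L_p(X)$. Moreover, $L_p$ contains a complemented $\ell_r$ if $r=p$, and also if $r=2$ and $1<p<\infty$. So we assume that $L_p(X)$ contains uniformly complemented $\ell_r^n$'s, and that either
\[
r\notin\{2,p\},\qquad\text{or}\qquad r=2\text{ and }p\in\{1,\infty\}.
\]
We must show that $X$ contains uniformly complemented $\ell_r^n$'s.

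\subsection*{[4.i] Two reductions}
The first lemma is standard.

\begin{lemma}\label{trace}
Let $c>0$. Suppose that for arbitrarily large $m$ there are operators $U\colon\ell_r^m\to X$ and $W\colon\ell_{r'}^m\to X^*$ such that
\[
[U,W]:=\sum_{l=1}^m\ip{We_l}{Ue_l}>cm\,\|U\|\,\|W\| .
\]
Then $X$ contains uniformly complemented $\ell_r^n$'s.
\end{lemma}

\begin{proof}
We may assume that $\|U\|=\|W\|=1$. The matrix $S=(\ip{We_k}{Ue_l})$ is a product of two contractions $\ell_r^m\to X\to\ell_r^m$. At least $cm/2$ of its diagonal entries are at least $c/2$.

Fix $n$ and put $\eta=c/(4n)$. Among the indices of these diagonal entries, join $k$ to $l$ if $|S_{kl}|>\eta$ or $|S_{lk}|>\eta$. Each column of $S$ has at most $\eta^{-r}$ entries of modulus greater than $\eta$, so this graph has average degree at most $2\eta^{-r}$. For large $m$ it has an independent set of size $n$. The off-diagonal part of the corresponding principal submatrix has norm at most $c/4$. So that submatrix has an inverse of norm at most $4/c$.
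\end{proof}

\begin{lemma}\label{finite}
There is $\kappa>0$ with the following property. For every $n$ there are a finite probability space $(\Omega,\mu)$ and functions $f_i\colon\Omega\to X$ and $g_i\colon\Omega\to X^*$, $i\le n$, such that for all $a,b\in\mathbb R^n$
\begin{equation}\label{data}
\Bigl\|\sum a_if_i\Bigr\|_{L_p(X)}\le\|a\|_r,\quad
\Bigl\|\sum b_ig_i\Bigr\|_{L_{p'}(X^*)}\le\|b\|_{r'},\quad
\frac1n\sum_i\int\ip{g_i}{f_i}\,d\mu\ge\kappa .
\end{equation}
\end{lemma}

\begin{proof}
There are contractions $A\colon\ell_r^n\to L_p(X)$ and $B\colon L_p(X)\to\ell_r^n$ with $\operatorname{tr}BA\ge\kappa_0n$, where $\kappa_0>0$ does not depend on $n$. Suppose that $p<\infty$. After a small perturbation, the functions $f_i=Ae_i$ are measurable with respect to a finite partition. Restrict $B$ to the functions measurable with respect to this partition, and let the $g_i$ represent its coordinates.

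If $p=\infty$, the same argument gives a countable partition, so we may replace $L_\infty(X)$ by $\ell_\infty(X)$. Let $P_N\colon\ell_\infty(X)\to\ell_\infty^N(X)$ be the restriction map. It suffices to find $N$ and $B'\colon\ell_\infty^N(X)\to\ell_r^n$ with $\|B'\|\le2$ and $\operatorname{tr}B'P_NA\ge\kappa_0n/2$.

Choose unit vectors $c_1,\dots,c_M\in\ell_{r'}^n$ with $\|z\|_r\le2\max_l|\ip{c_l}{z}|$ for all $z$. For an operator $S$ from $\ell_r^n$ to a Banach space $Y$, let
\[
\pi(S)=\inf\Bigl\{\sum_l\|x_l\|:S=\sum_{l=1}^Mc_l\otimes x_l\Bigr\}.
\]
By the Hahn--Banach theorem there is $B'\colon Y\to\ell_r^n$ with $\operatorname{tr}B'S=\pi(S)$ and $|\ip{c_l}{B'x}|\le\|x\|$ for all $l$ and $x$. In particular $\|B'\|\le2$. Since $\pi(A)\ge\operatorname{tr}BA$, it remains to check that $\pi(A)\le\sup_N\pi(P_NA)$.

Take representations $P_NA=\sum_lc_l\otimes x_l^N$ that are optimal to within $1/N$. Pass to a subsequence along which $\|x_l^N\|\to t_l$ for each $l$, so that $\sum t_l\le\sup_N\pi(P_NA)$. Let $\e>0$. For each $k$ choose $N\ge k$ with $\|x_l^N\|\le t_l+\e$ for all $l$, and let $x_l(k)$ be the $k$-th coordinate of $x_l^N$. Then $A=\sum_lc_l\otimes x_l$, and so $\pi(A)\le\sum t_l+M\e$.
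\end{proof}

Condition \eqref{data} and the hypothesis of Lemma~\ref{trace} are unchanged when $(X,f_i,p,r,U)$ is exchanged with $(X^*,g_i,p',r',W)$. The arguments below use only the inequality $|\ip{x^*}{x}|\le\|x^*\|\|x\|$ for the pairing, so we may use this symmetry freely.

\subsection*{[4.ii] The case $r\notin\{2,p\}$}
The assumption $r\neq p$ allows us to discard the large values of $f_i$ and $g_i$.

\begin{lemma}\label{trunc}
Assume \eqref{data} and $r\neq p$. There are a constant $K=K(\kappa,p,r)$, functions $\Phi,\Psi\ge0$ with $\|\Phi\|_{L_p}\le K$ and $\|\Psi\|_{L_{p'}}\le K$, and sets $G(\w)\subset\{1,\dots,n\}$, such that $\|f_i(\w)\|\le\Phi(\w)$ and $\|g_i(\w)\|\le\Psi(\w)$ for $i\in G(\w)$, and
\[
\int\frac1n\sum_{i\in G(\w)}\ip{g_i(\w)}{f_i(\w)}\,d\mu\ge\frac\kappa2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $p<r$. Fix $t$ with $p<t<r$. Let $\alpha_i=\|f_i(\cdot)\|$ and $\beta_i=\|g_i(\cdot)\|$, and put
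\[
\varphi=\Bigl(\frac1n\sum_i\alpha_i^t\Bigr)^{1/t},\qquad
\psi=\Bigl(\frac1n\sum_i\beta_i^{p'}\Bigr)^{1/p'},
\]
with $\psi=\max_i\beta_i$ if $p=1$. Clearly $\|\psi\|_{L_{p'}}\le1$.

For any set $D$ of indices, $\max_{i\in D}\alpha_i$ is at most the average of $\|\sum_{i\in D}\pm f_i\|$ over all signs. Hence its $L_p$-norm is at most $|D|^{1/r}$. For each $\w$, let $\alpha^*$ be the decreasing rearrangement on $(0,1)$ of $i\mapsto\alpha_i(\w)$, with respect to normalized counting measure. Among $2^k$ independent uniform indices, with probability at least $1/2$ there is one with $\alpha_i(\w)\ge\alpha^*(2^{-k})$. Averaging over these indices gives $\|\alpha^*(2^{-k})\|_{L_p}\le2\cdot2^{k/r}$. Since $\varphi\le\sum_{k\ge1}2^{-k/t}\alpha^*(2^{-k})$, we obtain
\[
\|\varphi\|_{L_p}\le C_0:=2\sum_{k\ge1}2^{k(1/r-1/t)}<\infty .
\]

For $H>1$ put $\Phi=H\varphi$, $\Psi=H\psi$, and $G=\{i:\alpha_i\le\Phi,\ \beta_i\le\Psi\}$. The complement of $G$ has at most $2n/H$ elements. By H\"older's inequality,
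\[
\frac1n\sum_{i\notin G}\alpha_i\beta_i\le\varphi\,\psi\,(2/H)^{1/p-1/t}.
\]
The integral of the right side is at most $C_0(2/H)^{1/p-1/t}$. Choose $H$ to make this at most $\kappa/2$.
\end{proof}

We also need Talagrand's concentration inequality \cite{T2}, in the form given in \cite[Theorem~4]{Ma}.

\begin{fact}\label{conc}
Let $S=\sum_j\zeta_j$ be a finite sum of independent symmetric simple random vectors in a Banach space. Suppose that $\|\zeta_j\|\le\beta$ for all $j$, and that $\sum_j\E\ip{x^*}{\zeta_j}^2\le v$ whenever $\|x^*\|\le1$. Then, for an absolute constant $C$ and all $u>0$,
\[
\mathbb P\bigl(\|S\|>2\,\E\|S\|+C(\sqrt{vu}+\beta u)\bigr)\le e^{-u}.
\]
\end{fact}

Fix $m=2^d$ with $d\ge1$. We shall construct random operators $U$ and $W$ for each $\w$. The construction uses an integer $h$, chosen after $m$, and the data \eqref{data} for an integer $n$, chosen after $h$.

\smallskip\noindent\emph{Step 1: sampling.}
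Let $i_1,i_2,\dots$ be uniform on $\{1,\dots,n\}$ and let $\e_1,\e_2,\dots$ be random signs, all independent. We write $\E$ for expectation in these variables. Put
\[
\xi_j(\w)=\e_j1_{G(\w)}(i_j)\,f_{i_j}(\w),\qquad
\xi_j^*(\w)=\e_j1_{G(\w)}(i_j)\,g_{i_j}(\w).
\]
For fixed $\w$, the pairs $(\xi_j,\xi_j^*)$ are independent, identically distributed and symmetric. Therefore
\[
R_\w(a)=\E\Bigl\|\sum_ja_j\xi_j(\w)\Bigr\|
\]
is a permutation-invariant lattice seminorm on the finitely supported sequences.

Let $a\in\mathbb R^M$ with $M^3\le n$. By the contraction principle, deleting the factors $1_{G(\w)}(i_j)$ can only increase $R_\w(a)$. The indices $i_1,\dots,i_M$ are distinct except with probability at most $M^2/n$. So Minkowski's inequality and \eqref{data} give
\begin{equation}\label{R}
\|R_\w(a)\|_{L_p(d\mu(\w))}\le\E\Bigl\|\sum_ja_j\e_je_{i_j}\Bigr\|_r\le\|a\|_r+\frac{M^2}n\|a\|_1\le2\|a\|_r .
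\end{equation}

\smallskip\noindent\emph{Step 2: the scalar variance.}
Let
\[
\sigma(\w)=\sup_{\|x^*\|\le1}\bigl(\E\ip{x^*}{\xi_1(\w)}^2\bigr)^{1/2}\le\Phi(\w).
\]
We claim that if $r>2$, then $\|\sigma\|_{L_p}\to0$ as $n\to\infty$.

Let $M=\lfloor n^{1/3}\rfloor$. Fix $\w$ and $\|x^*\|\le1$, and put $Q=\sum_{j\le M}\ip{x^*}{\xi_j}$ and $v=\E Q^2$. Then $\E Q^4\le3v^2+v\Phi^2$. If $v>\Phi^2$, it follows that
\[
\E|Q|\ge(\E Q^2)^{3/2}(\E Q^4)^{-1/2}\ge\sqrt v/2.
\]
Hence $\sqrt M\,\sigma(\w)\le\Phi(\w)+2R_\w(e_1+\dots+e_M)$. By \eqref{R},
\[
\|\sigma\|_{L_p}\le KM^{-1/2}+4M^{1/r-1/2},
\]
which proves the claim.

\smallskip\noindent\emph{Step 3: the blocks.}
As in proofs of Krivine's theorem \cite{Kr}, we use coefficients that are spread evenly over many scales. Let $\lambda$ be the probability vector that has $2^k$ coordinates equal to $2^{-k}/d$ for each $k$ with $h<k\le h+d$. Define $\bar\lambda$ in the same way, but for $h<k\le h+2d+1$. Put
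\[
a=\lambda^{1/r},\qquad b=\lambda^{1/r'},\qquad \bar a=\bar\lambda^{1/r},
\]
so that $\|\bar a\|_r\le3$. Relabel the pairs of Step~1 with double indices, and define
\[
Ue_l=\sum_ja_j\xi_{l,j}(\w),\qquad We_l=\sum_jb_j\xi^*_{l,j}(\w)\qquad(1\le l\le m).
\]
The cross terms in $\ip{We_l}{Ue_l}$ have mean zero, and $\sum a_jb_j=1$. By Lemma~\ref{trunc},
\begin{equation}\label{tr}
\int\E\,[U,W]\,d\mu\ge\kappa m/2 .
\end{equation}

The purpose of this choice of $\lambda$ is that the one vector $\bar a$ controls all coefficient sequences at once:
\begin{equation}\label{dom}
\E\|Uc\|\le4R_\w(\bar a)\qquad\text{for all $\w$ and all }\|c\|_r\le1 .
\end{equation}
To see this, let $2^{-k_l}$ be the largest power of $2$ not exceeding $\frac12(|c_l|^r+\frac1m)$. Then
\[
0\le k_l\le d+1,\qquad \sum_l2^{-k_l}\le1,\qquad |c_l|^r\le4\cdot2^{-k_l}.
\]
Each of the numbers $2^{-k_l}\lambda_j$ equals $2^{-k}/d$ for some $k$ with $h<k\le h+2d+1$. This value occurs at most $\sum_l2^{k-k_l}\le2^k$ times. So, after a rearrangement, the array $(|c_l|a_j)_{l,j}$ is dominated by $4\bar a$. This gives \eqref{dom}.

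\smallskip\noindent\emph{Step 4: conclusion.}
For $\|c\|_r=1$, Fact~\ref{conc} applies to $Uc$ with $v=m\|a\|_2^2\sigma(\w)^2$ and $\beta=\|a\|_\infty\Phi(\w)$. The unit sphere of $\ell_r^m$ has a $\frac12$-net with at most $5^m$ points. A union bound over this net, together with \eqref{dom}, gives
\[
\bigl(\E\|U\|^2\bigr)^{1/2}\le C_1\bigl(R_\w(\bar a)+m\|a\|_2\,\sigma(\w)+m\|a\|_\infty\Phi(\w)\bigr)
\]
with $C_1$ absolute. For large $n$, by \eqref{R}, the right side has $L_p$-norm at most
\[
C_1\bigl(6+m\|a\|_2\|\sigma\|_{L_p}+mK\|a\|_\infty\bigr).
\]
Now $\|a\|_\infty\to0$ as $h\to\infty$. If $r<2$, then also $\|a\|_2^2\le\|a\|_\infty^{2-r}\to0$, while $\|\sigma\|_{L_p}\le K$. If $r>2$, the middle term tends to zero as $n\to\infty$ with $h$ fixed, by Step~2.

Thus, if we choose first $h$ and then $n$ large enough, $(\E\|U\|^2)^{1/2}$ has $L_p$-norm at most $8C_1$. By symmetry we can arrange at the same time that $(\E\|W\|^2)^{1/2}$ has $L_{p'}$-norm at most $8C_1$. Hence
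\[
\int\E\,\|U\|\|W\|\,d\mu\le64C_1^2 .
\]
Comparing this with \eqref{tr}, we find some $\w$ and some outcome for which
\[
[U,W]>\frac{\kappa}{256\,C_1^2}\,m\,\|U\|\|W\|.
\]
Lemma~\ref{trace} completes the proof in this case.

\subsection*{[4.iii] The case $r=2$ and $p\in\{1,\infty\}$}
By symmetry we may assume that $p=\infty$. We may also assume that every point of $\Omega$ has positive measure. Define $u_\w\colon\ell_2^n\to X$ and $w_\w\colon\ell_2^n\to X^*$ by $u_\w e_i=f_i(\w)$ and $w_\w e_i=g_i(\w)$. Let $\gamma$ be a standard Gaussian vector in $\ell_2^n$. By \eqref{data}, $\|u_\w\|\le1$ for every $\w$, and $\int\E\|w_\w\gamma\|\,d\mu\le\sqrt n$. So there is $\w$ with
\[
[u_\w,w_\w]>\tfrac\kappa2\sqrt n\;\E\|w_\w\gamma\|.
\]
After rescaling $w_\w$ we have operators $u$ and $w$ with
\[
\|u\|\le1,\qquad \E\|w\gamma\|=\sqrt n,\qquad [u,w]>\kappa n/2 .
\]

The quantity $[u,w]$ may be computed in any orthonormal basis. Choose such a basis $\{z_i\}$ inductively, so that $\|wz_i\|$ is the norm of $w$ on $\{z_1,\dots,z_{i-1}\}^\perp$. Let $k=\lfloor\sqrt n\rfloor$, and let $F$ be the span of $\{z_i\}_{i>k}$. Since
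\[
\E\|w\gamma\|\ge\|wz_k\|\;\E\max_{i\le k}|\ip{\gamma}{z_i}|,
\]
we have $\|w|_F\|\le C_2\sqrt{n/\log n}$ for large $n$, with $C_2$ absolute. Also, with random signs $\e_i$,
\[
\sum_{i\le k}\ip{wz_i}{uz_i}
=\E\Bigl\langle w\sum_{i\le k}\e_iz_i,\ u\sum_{i\le k}\e_iz_i\Bigr\rangle
\le\sqrt k\;\E\Bigl\|\sum_{i\le k}\e_iwz_i\Bigr\|\le2\sqrt{kn}.
\]
Thus $\sum_{i>k}\ip{wz_i}{uz_i}\ge\kappa n/4$ for large $n$.

Let $m\le\log n$. Define $\Gamma\colon\ell_2^m\to F$ by $\Gamma e_l=n^{-1/2}\sum_{i>k}\gamma_{l,i}z_i$, where the $\gamma_{l,i}$ are independent standard Gaussian variables. Put $U=u\Gamma$ and $W=w\Gamma$. Then $\E[U,W]\ge\kappa m/4$.

For a unit vector $c$, both $\|Uc\|$ and $\|Wc\|$ have mean at most $1$. Both are Lipschitz functions of $(\gamma_{l,i})$ with constant $O(1/\sqrt{\log n})$. Gaussian concentration and a $\frac12$-net of at most $5^m$ points show that $\E\|U\|^2$ and $\E\|W\|^2$ are bounded by an absolute constant. As before, Lemma~\ref{trace} applies to some outcome. This completes the proof of Theorem~\ref{B}. \qed

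\section{THE SPACE $L_\infty(X)$}

\begin{proof}[Proof of Corollary~\ref{C}]
Conditional expectation with respect to a countably infinite partition projects $L_\infty(X)$ onto a copy of $\ell_\infty(X)$. So (2) implies (1). Section~4 with $p=\infty$ shows that (1) implies (3).

Assume (3). Take uniformly bounded operators $A_n\colon\ell_r^n\to X$ and $B_n\colon X\to\ell_r^n\subset\ell_r$ with $B_nA_n=I$. Let $P_n\colon\ell_r\to\ell_r^n$ be the natural projection, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Define $A\colon\ell_r\to\ell_\infty(X)$ and $B\colon\ell_\infty(X)\to\ell_r$ by
\[
Aa=(A_nP_na)_n,\qquad B(x_n)_n=\text{weak-}\lim_{\mathcal U}B_nx_n .
\]
The limit exists because $\ell_r$ is reflexive. Both operators are bounded and $BA=I$, so (2) holds.
\end{proof}

\begin{remark}
Condition (3) is not sufficient when $p$ is finite. For example, let $r\neq2$ and $X=(\sum_n\oplus\,\ell_r^n)_2$. Then $L_2(X)$ is an $\ell_2$-sum of spaces isomorphic to $\ell_2$, so each of its subspaces contains $\ell_2$. Thus, for finite $p$, the presence of a complemented $\ell_r$ in $L_p(X)$ is decided neither by the local condition (3) nor by the presence of $\ell_r$ in $X$. We do not have an intrinsic characterization in this case.
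\end{remark}

Talagrand \cite{T1} showed that the Dunford--Pettis property need not pass from $X$ to $L_1(X)$. Theorem~\ref{A} with $q=1$ suggests that more may be true.

\begin{question}
Is there a space $X$ with the Schur property such that $L_1(X)$ contains a complemented copy of $\ell_2$?
\end{question}

\end{document}
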